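\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bv}{\overline v}
\newcommand{\tv}{\widetilde v}
\newcommand{\bV}{\overline V}
\newcommand{\tV}{\widetilde V}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Fast rotation and large baroclinic modes]{Fast rotation prolongs the life-span of analytic solutions to the $3D$ inviscid primitive equations with large, nearly isotropic baroclinic mode}
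\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider analytic solutions of the $3D$ inviscid primitive equations with rate of rotation $\Omega$. Ghoul, Ibrahim, Lin and Titi proved that the life-span is at least of order $\ln\ln\ln\ln\Omega_0$ when $|\Omega|\geq\Omega_0$ and the initial baroclinic mode has Sobolev norm at most $1/\Omega_0$. We show that the baroclinic mode need not be small. It suffices that the distribution of its values along vertical lines be, on average, within $1/\Omega_0$ of a radially non-increasing distribution. The life-span is then at least of order $\ln\ln\ln\Omega_0$, and the solution follows the limit resonant system. The condition holds with high probability for sums of many vertical modes with random phases. It also holds for data that blow up before a fixed time when $\Omega=0$, so the prolongation is caused by the rotation. For a baroclinic mode of size $\epsilon$ we obtain a life-span of order $\ln\ln(1/\epsilon)$ for every $\Omega$. This improves to $\ln(1/\epsilon)$ when the barotropic datum is steady, and that order is optimal among bounds valid for every $\Omega$.
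\end{abstract}

\maketitle

MSC Subject Classifications: 35Q35, 35Q86, 86A10, 76E07.

Keywords: inviscid primitive equations; fast rotation; life-span; large data; limit resonant system

\section{Introduction}

In a fluid layer whose depth is small compared with its width, such as the ocean or the atmosphere, the vertical momentum equation is well approximated by hydrostatic balance. For a homogeneous inviscid fluid in a rotating frame, this gives the inviscid primitive equations (PEs)
\begin{equation}\label{PE}
\begin{gathered}
\partial_tv+v\cdot\nabla v+w\partial_zv+\Omega v^\perp+\nabla p=0,\qquad \partial_zp=0,\qquad \nabla\cdot v+\partial_zw=0,\\
w|_{z=0,1}=0,\qquad v|_{t=0}=v_0,
\end{gathered}
\end{equation}
which we pose for $(x,z)\in D=\T^2\times[0,1]$. The unknowns are the horizontal velocity $v$, the vertical velocity $w$ and the pressure $p$. The gradient $\nabla$ is horizontal, $v^\perp=(-v_2,v_1)$, and $\Omega\in\R$ is the rate of rotation. The barotropic and baroclinic modes of $v$ are $\bv=\int_0^1v\,dz$ and $\tv=v-\bv$.

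The viscous PEs are globally well-posed \cite{CT}. In contrast, \eqref{PE} is ill-posed in Sobolev spaces \cite{Re,HN} and has solutions that blow up \cite{CINT,Wo}. Both facts persist when $\Omega\neq0$ \cite{ILT}. Local well-posedness is known in two dimensions under a convexity condition \cite{Br,MW}, and for general analytic data \cite{KTVZ,GILT}.

For the $3D$ Euler equations, fast rotation prolongs the life-span of large solutions \cite{BMN}. Ghoul, Ibrahim, Lin and Titi \cite{GILT} studied the same question for \eqref{PE}. They derived the limit resonant system and showed that it is globally well-posed. Their main result \cite[Theorem 6.1]{GILT} concerns data that are even and periodic in $z$ and bounded in a norm that is analytic in all three variables. For a fixed $s>3$, it states that the life-span $\cT^*$ satisfies
\begin{equation}\label{old}
\cT^*\gtrsim\ln\ln\ln\ln\Omega_0\qquad\text{if}\quad|\Omega|\geq\Omega_0\quad\text{and}\quad\|\tv_0\|_{H^s}\leq1/\Omega_0 .
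\end{equation}
Lin, Liu and Titi \cite{LLT} proved a parallel result with vertical viscosity. By interpolation, the data in \eqref{old} have a baroclinic mode that is small in an analytic norm of smaller radius. Thus \cite[Theorem 4.3]{GILT}, which does not use rotation, also applies to them and gives three logarithms. To our knowledge, it has remained open whether rotation can give an arbitrarily long life to solutions of \eqref{PE} that break down early without it.

We show that it can. Let $\delta(v_0)$ be the average over $x$ of the Wasserstein distance from the distribution of $z\mapsto\tv_0(x,z)$ to the set of radially non-increasing distributions on $\R^2$. The Dirac mass at the origin belongs to this set, so $\delta(v_0)\leq\|\tv_0\|_{L^1}$. Our main result, Theorem \ref{thm-main}, is that
\begin{equation}\label{new}
\cT^*\gtrsim\ln\ln\ln\Omega_0\qquad\text{if}\quad|\Omega|\geq\Omega_0\quad\text{and}\quad\delta(v_0)\leq1/\Omega_0 .
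\end{equation}
The constants involve no vertical derivative of $v_0$, and $\tv_0$ may be as large as $\sqrt{\ln\Omega_0}$. Under the original hypothesis \eqref{old}, Theorem \ref{thm-small} gives $\cT^*\gtrsim\ln\ln\Omega_0$ for every $\Omega$.

The obstacle to averaging is that rotation does not suppress instabilities at horizontal frequencies $|k|\gtrsim|\Omega|$. These may grow at a rate proportional to $|k|$ and so exhaust the radius of analyticity in a time independent of $\Omega$. The growth is governed by a linear problem attached to each vertical column. The limit resonant system only moves and rotates the columns, so their stability can be read from the initial datum. We prove that stable columns give a long life-span, and that columns with small $\delta$ are stable.

Several ingredients come from earlier work. The description of the fluid by material layers goes back to Zakharov \cite{Za}; see \cite{Br}, and \cite{Gr,Ba} for the related multi-fluid form of quasineutral plasma models. The stability of radially decreasing velocity distributions is classical in plasma physics \cite{Be,Ga}, and we use a quantitative version that tolerates singular perturbations. Passing from bounds on a symbol at real points to bounds at nearby complex points is an idea from the theory of weakly hyperbolic equations \cite{BS,CNR}. Approximation of a propagator by the flow of its symbol is used in \cite{LNT}, and our treatment of low frequencies is the averaging method of \cite{Sc}.

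Section 2 fixes the notation and rewrites \eqref{PE} in layers. Section 3 bounds the solutions of the limit resonant system in a complex strip. Section 4 treats the stability of one column. Section 5 proves the criterion for long time existence and applies it to small baroclinic modes. Section 6 contains the main theorem, examples of large data to which it applies, the comparison with $\Omega=0$, and a discussion of what is not proved. The appendix contains two transport estimates.

\section{Preliminaries}

The letters $C$ and $c$ denote positive constants whose values may change between occurrences. They are absolute, except in statements and proofs involving the parameters $M\geq1$ and $0<\rho_0\leq1$, where they may depend on these two.

\subsection{Functional settings}
The torus $\T^2=\R^2/2\pi\mathbb Z^2$ carries its normalized measure. We write $|\cdot|$ for the Hermitian norm and the associated operator norm, and $|k|_1=|k_1|+|k_2|$. The dot product is bilinear. Let $R_\theta y=y\cos\theta+y^\perp\sin\theta$. The Leray projection $\PP$ has symbol $\Pi_k=I-k\otimes k/|k|^2$, with $\Pi_0=I$.

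Let $S_\rho$ be the complex neighborhood $\{|\operatorname{Im}x_1|,|\operatorname{Im}x_2|<\rho\}$ of $\T^2$. For functions $f(x,z)$ that are continuous, and holomorphic in $x$, put
\[
[f]_\rho=\sup_{S_\rho\times[0,1]}|f|,\qquad
\|f\|_{\tau,j}=\sum_{k\in\mathbb Z^2}(1+|k|_1)^je^{\tau|k|_1}\sup_z|\hat f_k(z)|,\qquad\|f\|_\tau=\|f\|_{\tau,0}.
\]
Each $\|\cdot\|_{\tau,j}$ is an algebra norm, $[f]_\tau\leq\|f\|_\tau$, and for $0<\tau<\rho\leq1$,
\begin{equation}\label{norms}
\|fg\|_{\tau,1}\leq\|f\|_{\tau,1}\|g\|_\tau+\|f\|_\tau\|g\|_{\tau,1},\qquad
\|f\|_{\tau,j}\leq C_j(\rho-\tau)^{-j-2}[f]_\rho .
\end{equation}
If $f$ is bounded and holomorphic on $S_\rho$ with values in a Banach space, the three lines theorem along complex lines with real direction gives
\begin{equation}\label{three}
\sup_{S_{\theta\rho}}|f|\leq\Big(\sup_{\T^2}|f|\Big)^{1-\theta}\Big(\sup_{S_\rho}|f|\Big)^\theta,\qquad0<\theta<1 .
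\end{equation}

A datum $v_0$ is \emph{admissible} if it is real analytic on the closed channel $D$, has zero mean, and satisfies $\nabla\cdot\bv_0=0$. A solution of \eqref{PE} is \emph{analytic} on $[0,\cT]$ if $v(t)$ extends holomorphically to a fixed complex neighborhood of $D$, continuously in $t$. For admissible data, analytic solutions exist locally in time and are unique \cite{KTVZ}. We denote their maximal time of existence by $\cT^*(v_0,\Omega)$. After rescaling, the data of \cite{GILT} are the admissible data that extend to even, $2$-periodic analytic functions of $z$.

\subsection{Material layers and reformulation of the problem}
We label fluid particles by their initial height $a\in[0,1]$. The unknowns are the barotropic velocity $b(t,x)$, and the thickness $h(t,x,a)$ and baroclinic velocity $u(t,x,a)$ of the layer $a$. With $P=\int_0^1h\,u\otimes u\,da$, consider
\begin{equation}\label{layers}
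\begin{aligned}
&\partial_tb+\PP(b\cdot\nabla b+\nabla\cdot P)=0,\\
&\partial_th+b\cdot\nabla h+\nabla\cdot(hu)=0,\\
&\partial_tu+(b+u)\cdot\nabla u+u\cdot\nabla b-\nabla\cdot P+\Omega u^\perp=0 .
\end{aligned}
\end{equation}
This system contains no derivative in $a$.

\begin{lemma}\label{lem-layers}
Let $v_0$ be admissible. Let $(b,h,u)$ be a real solution of \eqref{layers} on $[0,\cT]$ with initial value $(\bv_0,1,\tv_0)$, continuous in time for $\|\cdot\|_\gamma$ for some $\gamma>0$. Then $\cT^*(v_0,\Omega)>\cT$, and the solution of \eqref{PE} is given by
\begin{equation}\label{reconstruct}
v(t,x,\zeta(t,x,a))=b(t,x)+u(t,x,a),\qquad\zeta(t,x,a)=\int_0^ah(t,x,a')\,da' .
\end{equation}
If $v_0$ extends to an even, $2$-periodic analytic function of $z$, then so does $v(t)$.
\end{lemma}

\begin{proof}
The field $b$ remains divergence free with zero mean. The quantities $r=\int h\,da-1$ and $j=\int hu\,da$ vanish initially and solve
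\[
\partial_tr+b\cdot\nabla r+\nabla\cdot j=0,\qquad
\partial_tj+b\cdot\nabla j+j\cdot\nabla b+\Omega j^\perp=r\,\nabla\cdot P .
\]
They are analytic in $x$, so they vanish by uniqueness in the linear Cauchy--Kovalevskaya theorem.

Let $X(t,x,a)$ be the flow of $b+u(\cdot,\cdot,a)$, and let $y=u(t,X,a)$. Then
\[
\dot X=b(t,X)+y,\qquad\dot y=-y\cdot\nabla b(t,X)+\nabla\cdot P(t,X)-\Omega y^\perp,
\]
with initial value $(x,\tv_0(x,a))$. The right-hand sides are analytic in $(X,y)$ and independent of $a$. Hence $(X,y)$ is analytic in $(x,a)$, uniformly in $t$, and inherits any evenness and periodicity of $v_0$. Each $X(t,\cdot,a)$ is a diffeomorphism, and $h(t,X,a)=1/\det\nabla X>0$. By the inverse function theorem, $u$, $h$, $\zeta$ and the inverse of $a\mapsto\zeta$ are uniformly analytic. Since $r=0$, the map $a\mapsto\zeta$ sends $[0,1]$ onto itself. Thus \eqref{reconstruct} defines an analytic $v$ with the asserted symmetry.

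Define $w(t,x,\zeta)=\partial_t\zeta+(b+u)\cdot\nabla\zeta$, which vanishes at $z=0,1$. By the chain rule,
\[
h\,(\nabla\cdot v+\partial_zw)=\partial_th+\nabla\cdot(h(b+u))=0,
\]
and $\partial_t+v\cdot\nabla+w\partial_z$ becomes $\partial_t+(b+u)\cdot\nabla$ in the variables $(x,a)$. Therefore
\[
\partial_tv+v\cdot\nabla v+w\partial_zv+\Omega v^\perp=\partial_tb+b\cdot\nabla b+\nabla\cdot P+\Omega b^\perp .
\]
The right-hand side is the gradient of a periodic function of $x$, by the first equation in \eqref{layers} and because $b$ has a periodic stream function.
\end{proof}

\subsection{A measure of anisotropy}
Let $\mathcal R$ be the set of laws of $r\mathsf y$, where $\mathsf y$ is uniformly distributed on the unit disc $\mathbb D$ and $r\geq0$ is an independent integrable random variable. These are the probability measures with finite first moment that consist of a radially non-increasing density and, possibly, an atom at $0$. Let $W_1(\mu,\nu)$ be the supremum of $\int\varphi\,d(\mu-\nu)$ over $1$-Lipschitz $\varphi$. For a continuous profile $U:[0,1]\to\R^2$, let $\mu_U$ be the image of Lebesgue measure under $U$. We define
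\[
d(U)=\inf_{\nu\in\mathcal R}W_1(\mu_U,\nu),\qquad\delta(v_0)=\int_{\T^2}d(\tv_0(x,\cdot))\,dx .
\]
Since $d(0)=0$ and $|d(U)-d(U')|\leq\|U-U'\|_{L^1}$, we have $\delta(v_0)\leq\|\tv_0\|_{L^1(D)}$.

\section{Limit resonant system}

In the variable $Z=(b,h,R_{\Omega t}u)$, system \eqref{layers} takes the form
\begin{equation}\label{filtered}
\partial_tZ=\cN_{\Omega t}(Z),
\end{equation}
where $\cN_\theta$ is a trigonometric polynomial in $\theta$ that does not otherwise depend on $\Omega$. If $\nabla\cdot b=0$, its average over $\theta$ is
\begin{equation}\label{average}
\langle\cN_\theta(b,h,u)\rangle=-\Big(\PP(b\cdot\nabla b),\ b\cdot\nabla h,\ b\cdot\nabla u+\tfrac12(\curl b)u^\perp\Big).
\end{equation}
Indeed, $\langle R_\theta BR_{-\theta}\rangle y=\frac12(\operatorname{tr}B)y+\frac12(B_{21}-B_{12})y^\perp$ for every matrix $B$. This gives the average of $u\cdot\nabla b$. It also shows that $P$ averages to a scalar matrix, whose divergence is annihilated by $\PP$. The contributions of $\nabla\cdot(hu)$ to the second equation and of $u\cdot\nabla u-\nabla\cdot P$ to the third change sign under $\theta\mapsto\theta+\pi$.

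The averaged equation is therefore solved by $(\bV,1,\tV)$, where
\begin{equation}\label{limit}
\partial_t\bV+\PP(\bV\cdot\nabla\bV)=0,\qquad\partial_t\tV+\bV\cdot\nabla\tV+\tfrac12(\curl\bV)\tV^\perp=0 .
\end{equation}
This is the limit resonant system of \cite{GILT}. Its first equation is the $2D$ Euler equation. Let $\Xi(t,\cdot)$ be the inverse of the flow map of $\bV$, and let $\omega_0=\curl\bV_0$. Since vorticity is transported,
\begin{equation}\label{formula}
\tV(t,x,z)=R_{-t\omega_0(\Xi(t,x))/2}\,\tV_0(\Xi(t,x),z).
\end{equation}
Thus each column of $\tV(t)$ is a rotated copy of a column of $\tV_0$.

\begin{proposition}\label{prop-limit}
There is $C_1=C_1(M,\rho_0)$ with the following property. Let $V_0$ be admissible with $[\bV_0]_{\rho_0}\leq M$ and $[\tV_0]_{\rho_0}<\infty$. For $\cT\geq1$, put $L=e^{C_1\cT}$ and $\rho=e^{-L^2}$. Then $\rho\leq\rho_0/2$ and
\[
[\nabla\bV(t)]_\rho\leq L,\qquad[\tV(t)]_\rho\leq2[\tV_0]_{\rho_0},\qquad0\leq t\leq\cT .
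\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem-euler}, if $C_1$ is large then $|\nabla\bV|\leq L$ on $[0,\cT]\times S_{e^{-L}}$. Hence $|\operatorname{Im}\bV|\leq L|\operatorname{Im}x|$ there. Along a backward complex trajectory issued from $S_\rho$, the imaginary part is at most $\sqrt2e^{-L^2+L\cT}$. For large $C_1$ this is less than $e^{-L}$ and $\rho_0/2$, and it implies $\cT|\operatorname{Im}\omega_0(\Xi)|\leq1$. So \eqref{formula} extends to $S_\rho$, and the bound follows from $|R_\theta|\leq e^{|\operatorname{Im}\theta|}$.
\end{proof}

\section{Stability of a column}

Let $U:[0,1]\to\R^2$ be continuous with zero mean, and set $U_t=R_{-\Omega t}U$. Then $(0,1,U_t)$ is an exact solution of \eqref{layers}. We linearize about it and consider perturbations $e^{ik\cdot x}Y(t)$, where $Y=(\beta,\eta(a),\phi(a))$ and $k\cdot\beta=0$. They satisfy
\begin{equation}\label{column}
\begin{aligned}
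\dot\beta&=-i\Pi_k\Sigma k,\qquad\qquad
\Sigma=\int_0^1(\eta\,U_t\otimes U_t+\phi\otimes U_t+U_t\otimes\phi)\,da,\\
\dot\eta&=-i(k\cdot U_t)\eta-ik\cdot\phi,\\
\dot\phi&=-i(k\cdot U_t)(\phi+\beta)+i\Sigma k-\Omega\phi^\perp .
\end{aligned}
\end{equation}
This is a linear ordinary differential equation for continuous $\eta,\phi$, with the norm $|Y|=|\beta|+\sup|\eta|+\sup|\phi|$.

\begin{definition}
Let $\gamma>0$ and $K\geq1$. The profile $U$ is \emph{$(\gamma,K)$-stable} if, for all $k\in\R^2\setminus\{0\}$ and $\Omega\in\R$, every solution of \eqref{column} satisfies $|Y(t)|\leq Ke^{\gamma|k|t}|Y(0)|$ for $t\geq0$.
\end{definition}

Rotating $k$, $\beta$ and $\phi$ shows that if $U$ is $(\gamma,K)$-stable, then so is $R_\theta U$ for every real $\theta$.

\begin{proposition}\label{prop-column}
There are absolute constants $c_0,C_0>0$ with the following property. If $0<\gamma\leq1\leq m$, $\sup|U|\leq m$ and $d(U)\leq c_0\gamma^4m^{-3}$, then $U$ is $(\gamma,C_0m^5\gamma^{-4})$-stable.
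\end{proposition}

\begin{proof}
System \eqref{column} is invariant under $(U,k,\eta)\mapsto(U/m,mk,m\eta)$. Replacing $\gamma$ by $\gamma/m$, we may therefore assume $m=1$. After rescaling $t$ and $\Omega$, we may also assume $|k|=1$. Let $|Y(0)|=1$.

\emph{Step 1: a smooth reference density.} If $\nu\in\mathcal R$ is the law of $r\mathsf y$, then testing with $(|y|-1)_+$ gives
\[
W_1(\mu_U,\nu)\geq\mathbb E(r|\mathsf y|-1)_+\geq\tfrac38\,\mathbb E(r-2)_+ .
\]
Replacing $r$ by $\min(r,2)$ thus multiplies $W_1(\mu_U,\nu)$ by at most $4$. At an arbitrarily small further cost, we can bound $r$ away from $0$ and give $\mathsf y$ a smooth radially non-increasing density supported in $\mathbb D$. We obtain a smooth radial probability density $f$, supported in $\{|y|\leq2\}$, such that
\[
W_1(\mu_U,f\,dy)\leq5c_0\gamma^4,\qquad\nabla f=-\varkappa y,\qquad\varkappa\geq0,\qquad\int|y|^2\varkappa\,dy=2 .
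\]
Here $\varkappa$ is smooth and radial. By rotation invariance, the same distance bound holds for $\mu_{U_t}$.

\emph{Step 2: comparison with the response of $f$.} For smooth $\varphi$ on $\R^2$ set
\[
g_t(\varphi)=\int_0^1\big(\eta\,\varphi(U_t)+\phi\cdot\nabla\varphi(U_t)\big)da,
\]
so that $\Sigma=g_t(y\otimes y)$. Let $\mathcal A=ik\cdot y+\Omega y^\perp\cdot\nabla_y$ and $F(t,y)=i\Sigma k-i(k\cdot y)\beta$. Differentiating and using \eqref{column}, we find
\begin{equation}\label{kinetic}
\frac d{dt}g_t(\varphi)=-g_t(\mathcal A\varphi)+\int F\cdot\nabla\varphi\,d\mu_{U_t}.
\end{equation}
Since $U$ has zero mean, $\frac d{dt}g_t(y)=-\Omega g_t(y)^\perp$. Hence $|g_t(y)|\leq1$.

Let $G(t,y)$ solve
\begin{equation}\label{G}
\partial_tG+i(k\cdot y)G-\Omega y^\perp\cdot\nabla_yG=F\cdot y,\qquad G(0)=0,
\end{equation}
and put $g^1_t(\varphi)=\int G\varphi\varkappa\,dy$. Because $\nabla_y\cdot F=-ik\cdot\beta=0$, integration by parts shows that $g^1$ satisfies \eqref{kinetic} with $f\,dy$ in place of $\mu_{U_t}$. The difference $g^2=g-g^1$ is therefore
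\[
g^2_t(\varphi)=g_0(e^{-t\mathcal A}\varphi)+\int_0^t\!\!\int F(s)\cdot\nabla\big(e^{-(t-s)\mathcal A}\varphi\big)\,(d\mu_{U_s}-f\,dy)\,ds,
\]
where
\[
e^{-t\mathcal A}\varphi(y)=\exp\Big(-i\int_0^tk\cdot R_{-\Omega s}y\,ds\Big)\varphi(R_{-\Omega t}y).
\]
For a fixed polynomial $\varphi$, the derivatives of order $j$ of this function are $O((1+t)^j)$ on $\{|y|\leq2\}$, uniformly in $\Omega$.

Define
\[
E^2=|\beta|^2+\int|G|^2\varkappa\,dy,\qquad H=|g^1_t(y)|+|g^2_t(y\otimes y)| .
\]
By the Cauchy--Schwarz inequality, $|\Sigma|\leq CE+H$. Since $|g^1_t(y)|\leq1+|g^2_t(y)|$, the formula for $g^2$ and Step 1 give
\begin{equation}\label{H}
H(t)\leq C(1+t)+Cc_0\gamma^4\int_0^t(1+t-s)^2(E+H)(s)\,ds .
\end{equation}

\emph{Step 3: the energy identity.} Denote complex conjugation by $*$. The operator acting on $G$ in \eqref{G} is skew-adjoint in $L^2(\varkappa\,dy)$. Hence
\begin{align*}
\frac12\frac d{dt}E^2
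&=\operatorname{Re}\Big(-i\Sigma k\cdot\beta^*+i\Sigma k\cdot g_t^1(y)^*-i\beta\cdot\big(g^1_t(y\otimes y)k\big)^*\Big)\\
&=\operatorname{Re}\Big(-i\,g^2_t(y\otimes y)k\cdot\beta^*+i\Sigma k\cdot g^1_t(y)^*\Big)\leq C(E+H)H .
\end{align*}
Let $E_*$ and $H_*$ be the suprema of $e^{-\gamma s}E(s)$ and $e^{-\gamma s}H(s)$ over $[0,t]$. The last inequality gives $E_*^2\leq1+C\gamma^{-1}(E_*+H_*)H_*$. Together with \eqref{H}, this yields
\[
E_*\leq C+C\gamma^{-1}H_*,\qquad H_*\leq C\gamma^{-1}+Cc_0\gamma(E_*+H_*).
\]
For small $c_0$ it follows that $H_*\leq C\gamma^{-1}$ and $E_*\leq C\gamma^{-2}$. Thus $|\beta|+|\Sigma|\leq C\gamma^{-2}e^{\gamma t}$. Finally, \eqref{column} gives $\frac d{dt}|\phi|\leq|\beta|+|\Sigma|$ and $\frac d{dt}|\eta|\leq|\phi|$ for each $a$. Two integrations give $|Y(t)|\leq C\gamma^{-4}e^{\gamma t}$.
\end{proof}

\section{Long time existence of solutions}

The next theorem says that a solution of the limit system with stable columns is followed by solutions of the PEs. It requires no smallness of $\tV$.

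\begin{theorem}\label{thm-criterion}
There is an absolute constant $A$ with the following property. Let $\cT\geq1$, $0<\rho\leq1$, $L,m\geq0$ and $K\geq1$, and set
\begin{equation}\label{parameters}
\lambda=14\Big(1+L+\frac m\rho\Big),\qquad\tau(t)=\frac\rho8e^{-\lambda t},\qquad\gamma=\tau(\cT),\qquad\Gamma=\frac K\gamma .
\end{equation}
Let $(\bV,\tV)$ solve \eqref{limit} with admissible datum $V_0$. Assume that $[\nabla\bV(t)]_\rho\leq L$ and $[\tV(t)]_\rho\leq m$ on $[0,\cT]$, and that $\tV_0(x,\cdot)$ is $(\gamma,K)$-stable for every $x\in\T^2$. If $v_0$ is admissible and
\[
\varepsilon:=[v_0-V_0]_\rho+\frac m{|\Omega|}\leq\Gamma^{-A},
\]
then $\cT^*(v_0,\Omega)>\cT$. The solution is given by \eqref{reconstruct}, with
\begin{equation}\label{error}
\big\|\big(b-\bV,\ h-1,\ u-R_{-\Omega t}\tV\big)(t)\big\|_{\tau(t)}\leq\Gamma^A\varepsilon,\qquad0\leq t\leq\cT .
\end{equation}
When $m=0$, the quotient $m/|\Omega|$ is read as $0$ and every $\Omega\in\R$ is allowed.
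\end{theorem}

In sections 5.1--5.3, $X\lesssim X'$ means $X\leq\Gamma^CX'$ with an absolute constant $C$. Note that $\Gamma\geq8$, and that $\rho^{-1}$, $L$, $m$, $\cT$, $e^{\lambda\cT}$, $K$ and $\gamma^{-1}$ are all at most $\Gamma$.

\subsection{The linearized system}
Since $\bV$ has zero mean, \eqref{norms} and \eqref{limit} give
\begin{equation}\label{coeff}
\|\bV\|_{\rho/2,3}+\|\partial_t\bV\|_{\rho/2,3}\lesssim1,\qquad\|\tV\|_{\rho/2,3}+\|\partial_t\tV\|_{\rho/2,3}\lesssim m .
\end{equation}
Let $Z^0=(\bV,1,\tV)$. Let $\cL[\theta,s]$ be the derivative of $\cN_\theta$ at $Z^0(s)$, and let $\cL(t)=\cL[\Omega t,t]$. For $E=(\beta,\eta,R_{\Omega t}\phi)$ and $\mathsf U=R_{-\Omega t}\tV$, the equation $\partial_tE=\cL E$ reads
\begin{equation}\label{linearized}
\begin{aligned}
&\partial_t\beta+\PP(\bV\cdot\nabla\beta+\beta\cdot\nabla\bV+\nabla\cdot\Sigma)=0,\\
&\partial_t\eta+\bV\cdot\nabla\eta+\nabla\cdot(\eta\mathsf U+\phi)=0,\\
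&\partial_t\phi+(\bV+\mathsf U)\cdot\nabla\phi+\mathsf U\cdot\nabla\beta-\nabla\cdot\Sigma+\Omega\phi^\perp+(\beta+\phi)\cdot\nabla\mathsf U+\phi\cdot\nabla\bV=0 .
\end{aligned}
\end{equation}
Here $\Sigma$ is as in \eqref{column}, with $\mathsf U$ in place of $U_t$. By \eqref{coeff}, for $\sigma\leq\rho/2$,
\begin{equation}\label{Lbound}
\|\cL[\theta,s]E\|_\sigma+\|\partial_s\cL[\theta,s]E\|_\sigma\lesssim\|E\|_{\sigma,1}.
\end{equation}

We work with triples whose first component is divergence free, and with the norms
\[
\|E\|_\cX=\sup_t\|E(t)\|_{\tau(t)}+\int\|E(t)\|_{\tau(t),1}\,dt,\qquad\|F\|_\cY=\int\|F(t)\|_{\tau(t)}\,dt .
\]
The time interval is $[0,\cT]$, or $[s,\cT]$ for functions defined only there. Elements of $\cX$ are required to be continuous in time for $\|\cdot\|_\gamma$. If $H(\theta,t)$ is $2\pi$-periodic with zero mean in $\theta$, then integration by parts and the monotonicity of $\tau$ give
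\begin{equation}\label{osc}
\Big\|\int_s^tH(\Omega t',t')\,dt'\Big\|_\cX\lesssim\frac1{|\Omega|}\sup_{\theta,t}\big(\|H\|_{\tau(t),1}+\|\partial_tH\|_{\tau(t),1}\big).
\end{equation}

\subsection{The linear estimate}

\begin{lemma}\label{lem-linear}
There is an absolute constant $A_0$ such that, if $m/|\Omega|\leq\Gamma^{-A_0}$, the problem $\partial_tE-\cL E=F$, $E(0)=E_0$ has a solution that depends linearly on $(E_0,F)$ and satisfies
\[
\|E\|_\cX\lesssim\|E_0\|_{\tau(0)}+\|F\|_\cY .
\]
\end{lemma}

\begin{proof}
Let $k\in\mathbb Z^2$ and $s\in[0,\cT]$. Let $Y$ be a triple, independent of $x$, whose first component is orthogonal to $k$. We shall construct an approximate solution $G(t)=G_k(t,s)Y$ on $[s,\cT]$, linear in $Y$ and continuous in $(t,s)$, such that $G(s)=e^{ik\cdot x}Y$ and
\begin{equation}\label{param}
\|G\|_\cX\lesssim e^{\tau(s)|k|_1}|Y|,\qquad\|(\partial_t-\cL)G\|_\cY\leq\tfrac12e^{\tau(s)|k|_1}|Y| .
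\end{equation}
In Steps 1 and 2 we normalize $e^{\tau(s)|k|_1}|Y|=1$.

\emph{Step 1: high frequencies.} Let $k\neq0$, and let $R_\theta$ act on a triple through its third component. For $x\in S_\rho$, let $\Psi(t,x)$, $t\geq s$, solve \eqref{column} with $U=\tV(s,x,\cdot)$ and $\Psi(s,x)=R_{-\Omega s}Y$. It is holomorphic in $x$. For real $x$, the profile $R_{-\Omega s}U$ is $(\gamma,K)$-stable by \eqref{formula}. Thus
\[
|\Psi(t,x)|\leq Ke^{\gamma|k|(t-s)}|Y|,\qquad x\in\T^2 .
\]
For complex $x$ we use only $|U|\leq m$. In the norm $|\beta|+(m+\gamma)\sup|\eta|+\sup|\phi|$, the Coriolis term of \eqref{column} generates isometries, and the other terms form an operator of norm at most $7(m+\gamma)|k|$. Hence
\[
|\Psi(t,x)|\lesssim e^{7(m+\gamma)|k|(t-s)}|Y|,\qquad x\in S_\rho .
\]

Put $\Phi=e^{-i(t-s)k\cdot\bV(s,x)}\Psi$. We apply \eqref{three} to $\Psi$ with $\theta=2\tau(t)/\rho\leq1/4$, and use $|\operatorname{Im}\bV|\leq3L\tau(t)$ on $S_{2\tau(t)}$. Since
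\[
\gamma+7\theta(m+\gamma)+3L\tau(t)\leq\Big(3+3L+\frac{14m}\rho\Big)\tau(t)\leq\lambda\tau(t)-\gamma,
\]
we obtain
\[
[\Phi(t)]_{2\tau(t)}\lesssim e^{(\lambda\tau(t)-\gamma)|k|_1(t-s)}|Y| .
\]
Now $\lambda\tau(t)(t-s)\leq\tau(s)-\tau(t)$. By \eqref{norms}, it follows that
\begin{equation}\label{decay}
N(t):=e^{\tau(t)|k|_1}\|\Phi(t)\|_{\tau(t),2}\lesssim e^{-\gamma|k|_1(t-s)} .
\end{equation}

Set $G'=e^{ik\cdot x}R_{\Omega t}\Phi$ and $G=\PP G'$, where $\PP$ acts on the first component. Then $G(s)=e^{ik\cdot x}Y$, and \eqref{decay} gives the first bound in \eqref{param}. Since $\PP\cL=\cL$,
\[
(\partial_t-\cL(t))G=\PP(\partial_t-\cL[\Omega t,s])G'+(\cL[\Omega t,s]-\cL(t))G'+\cL(t)(I-\PP)G' .
\]
We estimate these three terms in $\|\cdot\|_{\tau(t)}$, using
\begin{equation}\label{Pi}
|\Pi_{k+l}-\Pi_k|\leq C|l|_1/|k|_1,\qquad l\in\mathbb Z^2 .
\end{equation}
By construction, $\Phi$ solves the system obtained from \eqref{linearized} by freezing $(\bV,\tV)$ at time $s$, letting all derivatives fall on $e^{ik\cdot x}$, and replacing $\PP$ by $\Pi_k$. The first term therefore consists of products in which the derivative falls on $\Phi$ or on a coefficient, and of products with one factor $k$ and the multiplier $\PP-\Pi_k$. By \eqref{coeff} and \eqref{Pi}, it is $\lesssim N(t)$. By \eqref{Lbound}, the second term is $\lesssim(t-s)|k|_1N(t)$. The first component of $\Phi$ is orthogonal to $k$, so \eqref{Pi} gives $\|(I-\PP)G'\|_{\tau(t),1}\leq CN(t)$. Hence the third term is $\lesssim N(t)$. Integrating in time,
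\[
\|(\partial_t-\cL)G\|_\cY\lesssim\int_0^\infty(1+|k|_1t)e^{-\gamma|k|_1t}\,dt\lesssim|k|_1^{-1}.
\]
Thus \eqref{param} holds for $|k|_1>\Gamma^{A_1}$, where $A_1\geq1$ is an absolute constant. This step is valid for every $\Omega$.

\emph{Step 2: low frequencies.} Let $|k|_1\leq\Gamma^{A_1}$. Define $\cL^\flat[\theta,t]$ by replacing the terms of $\cL[\theta,t]$ that contain $\tV$ by their averages in $\theta$. Let $G^\flat$ solve $\partial_tG^\flat=\cL^\flat[\Omega t,t]G^\flat$ with $G^\flat(s)=e^{ik\cdot x}Y$. By \eqref{average}, for $G^\flat=(\beta,\eta,R_{\Omega t}\phi)$ this is the triangular system
\begin{align*}
&\partial_t\beta+\PP(\bV\cdot\nabla\beta+\beta\cdot\nabla\bV)=0,\\
&\partial_t\phi+\bV\cdot\nabla\phi+\phi\cdot\nabla\bV+\Omega\phi^\perp=-\beta\cdot\nabla\mathsf U-\tfrac12(\curl\beta)\mathsf U^\perp,\\
&\partial_t\eta+\bV\cdot\nabla\eta=-\nabla\cdot\phi .
\end{align*}
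It has a unique solution that is smooth in $x$ and continuous in $a$.

Put $\sigma_j=(1+j\Gamma^{-A_1}/3)\tau$ for $j=0,1,2,3$. These radii are at most $\rho/4$, their gaps have reciprocals $\lesssim1$, and $\sigma_j(s)|k|_1\leq\tau(s)|k|_1+1$. Apply Lemma \ref{lem-transport} to $\beta$ with radius $\sigma_3$. Then, for each $a$, apply it to $\phi$ with radius $\sigma_2$ and to $\eta$ with radius $\sigma_1$. At each stage, \eqref{compare} and \eqref{coeff} bound the source term by the preceding estimate. One more use of \eqref{compare}, followed by the equation, gives
\[
\|G^\flat(t)\|_{\tau(t),3}+\|\partial_tG^\flat(t)\|_{\tau(t),2}\lesssim1 .
\]

The function $H(\theta,t)=(\cL-\cL^\flat)[\theta,t]\,G^\flat(t)$ has zero mean in $\theta$, and each of its terms contains $\tV$. Set
\[
G^\sharp(t)=\int_s^tH(\Omega t',t')\,dt',\qquad G=G^\flat+G^\sharp .
\]
By \eqref{coeff} and \eqref{osc}, $\|G^\sharp\|_\cX\lesssim m/|\Omega|$; if $m=0$, then $G^\sharp=0$. Since $(\partial_t-\cL)G=-\cL G^\sharp$, \eqref{Lbound} gives \eqref{param} when $A_0$ is large.

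\emph{Step 3: summation.} For $F\in\cY$ put
\[
\mathcal GF(t)=\sum_k\int_0^tG_k(t,s)\hat F_k(s)\,ds,\qquad E^{\rm in}(t)=\sum_kG_k(t,0)\widehat{(E_0)}_k .
\]
By \eqref{param} and Fubini's theorem, $\|\mathcal GF\|_\cX\lesssim\|F\|_\cY$ and $(\partial_t-\cL)\mathcal G=I+\mathcal K$, where $\mathcal K$ has norm at most $1/2$ on $\cY$. Similarly, $E^{\rm in}$ and $F^{\rm in}=(\partial_t-\cL)E^{\rm in}$ satisfy $\|E^{\rm in}\|_\cX+\|F^{\rm in}\|_\cY\lesssim\|E_0\|_{\tau(0)}$. The required solution is
\[
E=E^{\rm in}+\mathcal G(I+\mathcal K)^{-1}(F-F^{\rm in}).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-criterion}}
By \eqref{average}, $\cN_\theta(Z^0)-\partial_tZ^0$ has zero mean in $\theta$, and each of its terms contains $\tV$. By \eqref{coeff} and \eqref{osc}, the corrector
\[
Z^1(t)=\int_0^t\big(\cN_{\Omega t'}(Z^0)-\partial_tZ^0\big)(t')\,dt'
\]
satisfies $\|Z^1\|_\cX\lesssim m/|\Omega|$. The function $Z=Z^0+Z^1+E$ solves \eqref{filtered} with initial value $(\bv_0,1,\tv_0)$ if
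\begin{equation}\label{fixed}
\partial_tE-\cL E=\cL Z^1+\mathcal Q(Z^1+E),\qquad E(0)=(\bv_0-\bV_0,0,\tv_0-\tV_0),
\end{equation}
where $\mathcal Q(E)=\cN_{\Omega t}(Z^0+E)-\cN_{\Omega t}(Z^0)-\cL E$. We have $\|E(0)\|_{\tau(0)}+\|\cL Z^1\|_\cY\lesssim\varepsilon$.

Each term of $\mathcal Q$ is quadratic or cubic in its argument and contains one derivative. Hence \eqref{norms} and \eqref{coeff} give, on the unit ball of $\cX$,
\[
\|\mathcal Q(E)-\mathcal Q(E')\|_\cY\lesssim(\|E\|_\cX+\|E'\|_\cX)\|E-E'\|_\cX .
\]
Since $\cL$ is real, the real part of the solution in Lemma \ref{lem-linear} solves the linear problem with real data. This turns \eqref{fixed} into a fixed point problem for real $E$. Choose first $A_2$ and then $A$ as large absolute constants. For $\varepsilon\leq\Gamma^{-A}$, the resulting map is a contraction of the ball of radius $\Gamma^{A_2}\varepsilon$ in $\cX$. Its fixed point gives a solution of \eqref{layers} satisfying \eqref{error}, and Lemma \ref{lem-layers} completes the proof.\qed

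\subsection{Small baroclinic mode}
The case $m=0$ already improves \eqref{old} by two logarithms.

\begin{theorem}\label{thm-small}
There are $c,\epsilon_0>0$, depending only on $M$ and $\rho_0$, with the following property. Let $v_0$ be admissible with $[v_0]_{\rho_0}\leq M$ and $\|\tv_0\|_{L^\infty(D)}\leq\epsilon$, where $0<\epsilon\leq\epsilon_0$. Then for every $\Omega\in\R$,
\[
\cT^*(v_0,\Omega)>\cT:=c\ln\ln\frac1\epsilon,\qquad\sup_{t\leq\cT}\|v(t)-\bV(t)\|_{L^\infty(D)}\leq\epsilon^{1/3},
\]
where $\bV$ is the $2D$ Euler solution with datum $\bv_0$. If $\bV$ is steady, the same holds with $\cT=c\ln(1/\epsilon)$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm-criterion} with $V_0=\bv_0$, $m=0$, and $L,\rho$ from Proposition \ref{prop-limit}. By Proposition \ref{prop-column}, the zero profile is $(\gamma,C_0\gamma^{-4})$-stable. Hence $\Gamma\leq\exp(e^{C\cT})$. By \eqref{three}, $\varepsilon=[\tv_0]_\rho\leq(2M\epsilon)^{1/2}$. For small $c$ and $\epsilon_0$ we have $\cT\geq1$ and $\Gamma^A\varepsilon\leq\epsilon^{1/3}$, which proves the first claim. If $\bV$ is steady, we may take $\rho=\rho_0/2$ and $L=C$ for all $\cT$. Then $\Gamma\leq e^{C\cT}$, and the same argument applies.
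\end{proof}

\section{Effect of rotation}

We now state the main result. The functions $\bV$ and $\tV$ in it solve \eqref{limit} with datum $v_0$.

\begin{theorem}\label{thm-main}
There are $c,\Omega_*>0$, depending only on $M$ and $\rho_0$, with the following property. Let $\Omega_0\geq\Omega_*$, and let $v_0$ be admissible with
\[
[\bv_0]_{\rho_0}\leq M,\qquad[\tv_0]_{\rho_0}\leq M\sqrt{\ln\Omega_0},\qquad\delta(v_0)\leq\frac1{\Omega_0}.
\]
Then for every $|\Omega|\geq\Omega_0$,
\[
\cT^*(v_0,\Omega)>\cT:=c\ln\ln\ln\Omega_0,
\]
and
\begin{equation}\label{approx}
\sup_{t\leq\cT}\big\|v-\bV-R_{-\Omega t}\tV\big\|_{L^\infty(D)}\leq\big(1+\|\partial_zv_0\|_{L^\infty(D)}\big)\frac{\Omega_0^{1/2}}{|\Omega|}.
\end{equation}
\end{theorem}

\subsection{Proof of Theorem \ref{thm-main}}
Take $V_0=v_0$ and $m=2M\sqrt{\ln\Omega_0}$. Take $L,\rho$ from Proposition \ref{prop-limit}, and let $c=1/(4C_1)$. Below, $o(1)$ refers to $\Omega_0\to\infty$ with $M$ and $\rho_0$ fixed. We have $L^2=(\ln\ln\Omega_0)^{1/2}$, so $\cT$, $L$ and $1/\rho$ are all $(\ln\Omega_0)^{o(1)}$. By \eqref{parameters},
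\[
\ln(1/\gamma)=(\ln\Omega_0)^{1/2+o(1)},\qquad\text{and hence}\qquad1/\gamma=\Omega_0^{o(1)}.
\]

The function $x\mapsto d(\tv_0(x,\cdot))$ is $Cm$-Lipschitz, and its maximum $d_*$ is at most $m$. It is therefore at least $d_*/2$ on a disc of radius $d_*/(Cm)$. Thus $d_*^3\leq Cm^2\delta(v_0)$, and for large $\Omega_0$,
\[
d_*\leq\Omega_0^{-1/3+o(1)}\leq c_0\gamma^4m^{-3}.
\]
By Proposition \ref{prop-column}, every column of $\tv_0$ is $(\gamma,K)$-stable with $K=C_0m^5\gamma^{-4}$. Then $\Gamma=\Omega_0^{o(1)}$, so $m\Gamma^A\leq\Omega_0^{1/2}$ for large $\Omega_0$. Theorem \ref{thm-criterion} applies with $\varepsilon=m/|\Omega|$ and gives the life-span. Estimate \eqref{approx} follows from \eqref{error} and \eqref{reconstruct}, since $|\zeta-a|\leq\sup|h-1|$ and, by \eqref{formula}, $|\partial_z\tV|\leq\|\partial_zv_0\|_{L^\infty}$ on $D$.\qed

\subsection{Large data covered by the theorem}
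The first corollary shows that the hypothesis is typical when the baroclinic energy is spread over many vertical modes. Its proof is a version of the central limit argument of Salem and Zygmund \cite{SZ}.

\begin{corollary}\label{cor-random}
Let $\bv_0,\mathsf a_1,\dots,\mathsf a_N:\T^2\to\R^2$ have $[\,\cdot\,]_{\rho_0}$ norm at most $M$, with $\bv_0$ divergence free and of zero mean. Let $\vartheta_1,\dots,\vartheta_N$ be independent and uniform on $[0,2\pi]$, and let
\[
v_0(x,z)=\bv_0(x)+\frac1{\sqrt N}\sum_{n=1}^NR_{\vartheta_n}\mathsf a_n(x)\cos(n\pi z).
\]
For $N\geq N_*(M,\rho_0)$, with probability at least $1-CN^{-1/64}$,
\[
\cT^*(v_0,\Omega)\geq c\ln\ln\ln N\qquad\text{for all }|\Omega|\geq N^{1/64}.
\]
\end{corollary}

The baroclinic energy $\|\tv_0\|_{L^2}^2=\frac1{2N}\sum\|\mathsf a_n\|_{L^2}^2$ is not random and need not be small.

\begin{proof}
On $S_{\rho_0/2}\times[0,1]$, the function $\tv_0$ is $CN^{3/2}$-Lipschitz. Hoeffding's inequality on an $N^{-3/2}$-net, which has $O(N^{15/2})$ points, gives $[\tv_0]_{\rho_0/2}\leq C\sqrt{\ln N}$ outside an event of probability $C/N$.

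Fix $x\in\T^2$. Put $\alpha_n=|\mathsf a_n(x)|^2/N$, $\alpha=\sum\alpha_n$ and $\chi(\xi)=\int_0^1e^{i\xi\cdot\tv_0(x,z)}dz$. We have $|\mathbb Ee^{is\cos\vartheta_1}-e^{-s^2/4}|\leq Cs^4$ for real $s$. Hence, for $|s_n|\leq2$,
\[
\mathbb E\exp\Big(\frac i{\sqrt N}\sum s_n\,\xi\cdot R_{\vartheta_n}\mathsf a_n\Big)=\exp\Big(-\frac{|\xi|^2}4\sum\alpha_ns_n^2\Big)+O\Big(\frac{|\xi|^4}N\Big).
\]
To compute $\mathbb E\chi$ and $\mathbb E|\chi|^2$, take $s_n=\cos n\pi z$ and $s_n=\cos n\pi z-\cos n\pi z'$, respectively. By orthogonality, $\sum\alpha_ns_n^2$ equals $\alpha/2$ and $\alpha$, respectively, up to $O(N^{-1/2})$ in $L^2([0,1]^2)$. Therefore
\[
\mathbb E\big|\chi(\xi)-e^{-\alpha|\xi|^2/8}\big|^2\leq C(1+|\xi|)^4N^{-1/2}.
\]
The function $e^{-\alpha|\xi|^2/8}$ is the characteristic function of a Gaussian in $\mathcal R$.

For probability measures with second moments at most $C$, and for $\ell\geq1$,
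\[
W_1(\mu,\nu)\leq\frac C\ell+C\ell^3\int_{|\xi|\leq\ell}|\hat\mu-\hat\nu|\,d\xi .
\]
To see this, take a $1$-Lipschitz test function vanishing at $0$, cut it off at radius $\ell$, and convolve it with a mollifier whose Fourier transform is supported in $\{|\xi|\leq\ell\}$. Each operation costs $C/\ell$, and the result has $L^1$ norm at most $C\ell^3$.

With $\ell=N^{1/32}$ we obtain $\mathbb E\,\delta(v_0)\leq C/\ell+C\ell^7N^{-1/4}\leq CN^{-1/32}$. By Markov's inequality, $\delta(v_0)\leq N^{-1/64}$ outside an event of probability $CN^{-1/64}$. Apply Theorem \ref{thm-main} with $\Omega_0=N^{1/64}$.
\end{proof}

The second corollary shows that the hypothesis does not restrict the large vertical scales of the datum.

\begin{corollary}\label{cor-dense}
Let $v_0$ be any admissible datum. There are admissible data $v_0^n$, with barotropic mode $\bv_0$ and bounded in some norm $[\,\cdot\,]_{\rho_0}$, such that $v_0^n\to v_0$ weakly-$*$ in $L^\infty(D)$ and
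\begin{equation}\label{long}
\lim_{n\to\infty}\ \liminf_{|\Omega|\to\infty}\cT^*(v_0^n,\Omega)=\infty .
\end{equation}
\end{corollary}

\begin{proof}
Let $\psi:\R\to\mathbb D$ be measurable and $1$-periodic, with uniform law on $\mathbb D$. Let $\psi_n$ be a Fej\'er mean of the cosine series of $\psi(nz)$ on $[0,1]$, within $1/n$ of it in $L^1$. Then $\psi_n$ is analytic with values in $\mathbb D$, and the law of $(z,\psi_n(z))$ tends to the uniform law on $[0,1]\times\mathbb D$.

We use Moser's flow construction \cite{Mo}. For small $q$, let $\Theta_q$ be the time-one map of
\[
\dot y=\frac{2(1-y\cdot y)\,q}{1+4t\,q\cdot y}.
\]
It is bounded and holomorphic for small complex $q$ and $y$ near the closed unit disc. For real $q$, the flow preserves $\mathbb D$, and $(1+4t\,q\cdot y)/\pi$ solves its continuity equation. So $\Theta_q$ sends the uniform law to the law with density $(1+4q\cdot y)/\pi$, whose mean is $q$.

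Fix $\rho_0$ with $[v_0]_{\rho_0}<\infty$, take a large constant $\Lambda$, and set
\[
u_n(x,z)=\Lambda\,\Theta_{\tv_0(x,z)/\Lambda}(\psi_n(z)),\qquad v_0^n=\bv_0+u_n-\int_0^1u_n\,dz .
\]
For each real $x$, $u_n(x,\cdot)$ tends weakly to $\tv_0(x,\cdot)$. Its law tends to the uniform law on $\Lambda\mathbb D$, because the density above is affine in $q$ and $\int_0^1\tv_0\,dz=0$. By dominated convergence, $v_0^n\to v_0$ weakly-$*$ and $\delta(v_0^n)\to0$. Theorem \ref{thm-main} gives \eqref{long}.
\end{proof}

\subsection{The need for rotation}
The first part of the next proposition shows that Theorem \ref{thm-main} is false for $\Omega=0$. The second shows that the order $\ln(1/\epsilon)$ in Theorem \ref{thm-small} cannot be improved. The proof restricts the equations to an axis of symmetry, as in \cite{CISY,CINT,Wo,ILT}.

\begin{proposition}\label{prop-blowup}
\textup{(i)} There are admissible data $v_0^n$ with $[v_0^n]_1\leq2$ and $\delta(v_0^n)\to0$ that satisfy both \eqref{long} and $\cT^*(v_0^n,0)\leq16$.

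\textup{(ii)} For $0<\epsilon<1$, the datum $v_0=(\epsilon(2z-1),-2)\sin x_1$ has a steady barotropic mode and satisfies $\cT^*(v_0,1)\leq\ln(1/\epsilon)+C$.
\end{proposition}

\begin{proof}
Consider an analytic datum $v_0=(\mathsf A_0(z),\mathsf B_0(z))\sin x_1$, where $\mathsf A_0\not\equiv0$ has zero mean. Suppose that $\Omega(\Omega+\mathsf B_0)\equiv-\kappa^2$ for a constant $\kappa\geq0$. We claim that
\begin{equation}\label{upper}
\cT^*\leq\int_0^{q_*}\frac{f(q)^2\,dq}{\sqrt{1+\kappa^2q^2}},\qquad f(q)=\int_0^1\frac{dz}{1+q\mathsf A_0(z)},\qquad q_*=\frac1{\max(-\mathsf A_0)} .
\end{equation}

By uniqueness, $v$ is independent of $x_2$ and odd in $x_1$. The periodic pressure is then independent of $x_2$. Let $\zeta(t,a)$ be the flow of $w$ on $\{x_1=0\}$, and let $(\mathsf A,\mathsf B)=\partial_1v(t,0,\zeta(t,a))$. Differentiating \eqref{PE} in $x_1$ gives
\[
\dot{\mathsf A}+\mathsf A^2-\Omega\mathsf B+\partial_1^2p(t,0)=0,\qquad\dot{\mathsf B}+\mathsf A(\mathsf B+\Omega)=0 .
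\]
Let $F=\exp\int_0^t\mathsf A\,dt'$. Then $\partial_a\zeta=1/F$, so $\int_0^1da/F=1$. Moreover $(\mathsf B+\Omega)F$ is conserved. With $\varpi(t)=\Omega^2+\partial_1^2p(t,0)$, we obtain
\[
\ddot F=-\kappa^2-\varpi F,\qquad F(0)=1,\qquad\dot F(0)=\mathsf A_0(a).
\]
Hence $F=F_1(t)+F_2(t)\mathsf A_0(a)$, where $\ddot F_1=-\kappa^2-\varpi F_1$ and $\ddot F_2=-\varpi F_2$. We have $F_1=\int F\,da>0$. Put $q=F_2/F_1$. Positivity of $F$ gives $q<q_*$, and the constraint gives $F_1=f(q)$. By Jensen's inequality, $f\geq1$.

The Wronskian $\mathsf W=F_1\dot F_2-F_2\dot F_1=f^2\dot q$ satisfies $\dot{\mathsf W}=\kappa^2fq$, with $\mathsf W(0)=1$ and $q(0)=0$. Thus $q$ increases, and
\[
\frac d{dt}(\mathsf W^2-\kappa^2q^2)=2\kappa^2q\dot q\,(f^3-1)\geq0 .
\]
Therefore $f^2\dot q\geq\sqrt{1+\kappa^2q^2}$, which proves \eqref{upper}.

(i) Let $\psi_n$ be as in the proof of Corollary \ref{cor-dense}, let $\chi_n=(1-z)^n$, and set
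\[
U^n=(1-\chi_n)\big(\tfrac14\psi_n+p_n\big)-\chi_n\,(1,0),\qquad v_0^n=U^n(z)\sin x_1 .
\]
Here $p_n\in\R^2$ is chosen so that $U^n$ has zero mean. Then $p_n\to0$, and we keep only those $n$ with $|p_n|\leq1/4$. We have $|U^n|\leq1$, and the law of $U^n$ tends to the uniform law on $\frac14\mathbb D$. So $\delta(v_0^n)\leq d(U^n)\to0$, and Theorem \ref{thm-main} gives \eqref{long}.

The first component $\mathsf A_0$ of $U^n$ satisfies $\mathsf A_0(0)=-1$ and $1+\mathsf A_0\geq(1-\chi_n)/2\geq z/2$. Thus $q_*=1$ and $1+q\mathsf A_0\geq(1-q+z)/2$ for $0\leq q<1$. For $\Omega=0$, \eqref{upper} gives $\cT^*\leq4\int_0^1\ln^2(2/s)\,ds<16$.

(ii) Here $\kappa=1$, $q_*=1/\epsilon$ and $f(q)=\operatorname{artanh}(\epsilon q)/(\epsilon q)$. Hence
\[
\cT^*\leq\int_0^1\frac{ds}{\sqrt{\epsilon^2+s^2}}+\int_0^1\Big(\frac{\operatorname{artanh}^2s}{s^2}-1\Big)\frac{ds}s\leq\ln\frac1\epsilon+C.\qedhere
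\]
\end{proof}

\subsection{Remarks and discussions}

\begin{remark}
If $\bv_0=0$ and $[\tv_0]_{\rho_0}\leq M$, then the solution of \eqref{limit} is constant in time. The proof of Theorem \ref{thm-main}, with $L=0$, $\rho=\rho_0$ and $m=M$, then gives $\cT=c\ln\Omega_0$.
\end{remark}

\begin{remark}
By Lemma \ref{lem-layers}, our lower bounds hold in the vertically periodic setting of \cite{GILT}. The examples in Proposition \ref{prop-blowup} are analytic on the closed channel, but their even periodic extensions are not smooth.
\end{remark}

\begin{remark}
The law of a Lipschitz profile is carried by a set of zero area, so it belongs to $\mathcal R$ only if the profile vanishes. By compactness, bounded data with small $\delta(v_0)$ and baroclinic energy of order one must have large vertical shear. This is why the constants must be free of vertical derivatives. It also means that, for a fixed datum with $\tv_0\neq0$, Theorem \ref{thm-main} gives at best $\liminf_{|\Omega|\to\infty}\cT^*\geq c\ln\ln\ln(1/\delta(v_0))$, which is finite. As in \eqref{old}, the class of data depends on the time one wants to reach.
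\end{remark}

\begin{remark}
For data independent of $x$, \eqref{column} is the exact linearization, and it is invariant under a common scaling of $k$, $\Omega$ and $1/t$. One Floquet multiplier outside the unit circle therefore produces growth $e^{c|k|t}$ at frequencies proportional to $|\Omega|$, with $c$ independent of $\Omega$. Ring-shaped distributions are a classical source of such instabilities \cite{DGH}. For this reason we do not expect the stability hypothesis in Theorem \ref{thm-criterion} to be removable, but we have not proved a nonlinear converse. We also do not know whether the orders $\ln\ln$ and $\ln\ln\ln$ are optimal. Both reflect the double exponential bound for $2D$ Euler flows in Lemma \ref{lem-euler}.
\end{remark}

\appendix
\section{Estimates of transport terms}

For smooth functions on $\T^2$ and $p\in\{2,\infty\}$, put
\[
N^p_n(f,\sigma)=\sum_{|\alpha|\leq n}\frac{\sigma^{|\alpha|}}{\alpha!}\|\partial^\alpha f\|_{L^p},\qquad B_n(V,\sigma)=N_n^\infty(V,\sigma)-\|V\|_{L^\infty}.
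\]
Since $\partial_\sigma N^p_n(f,\sigma)=\sum_jN^p_{n-1}(\partial_jf,\sigma)$, the Leibniz rule gives
\begin{equation}\label{commutator}
\sum_{|\alpha|\leq n}\frac{\sigma^{|\alpha|}}{\alpha!}\big\|[\partial^\alpha,V\cdot\nabla]f\big\|_{L^p}\leq B_n(V,\sigma)\,\partial_\sigma N^p_n(f,\sigma).
\end{equation}
Write $|f|_\sigma=\sup_nN^2_n(f,\sigma)$. Then $|e^{ik\cdot x}|_\sigma=e^{\sigma|k|_1}$ and $e^{\sigma|k|_1}|\hat f_k|\leq|f|_\sigma$. Consequently, for $0<\sigma'<\sigma\leq1$,
\begin{equation}\label{compare}
\sup_a|f(\cdot,a)|_\sigma\leq\|f\|_\sigma,\qquad\|f\|_{\sigma',j}\leq C_j(\sigma-\sigma')^{-j-2}\sup_a|f(\cdot,a)|_\sigma .
\end{equation}

The lower bound on the radius in the first lemma goes back to \cite{BBZ}. We include a proof because we also need the gradient bound in the strip.

\begin{lemma}\label{lem-euler}
Let $\bV$ be the global smooth solution of the $2D$ Euler equations with $[\bV_0]_{\rho_0}\leq M$. For $\cT\geq1$, it extends holomorphically to $S_\sigma$ on $[0,\cT]$ with $\sigma=\exp(-e^{C\cT})$, and $[\nabla\bV(t)]_\sigma\leq e^{C\cT}$ there.
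\end{lemma}

\begin{proof}
We use the classical inequality (see \cite{MB})
\begin{equation}\label{log}
\|\nabla f\|_{L^\infty}\leq C\ln(1/\sigma)\|\curl f\|_{L^\infty}+C\sigma\|\nabla\curl f\|_{L^\infty},
\end{equation}
valid for divergence-free $f$ and $0<\sigma\leq1/2$. Let $\omega=\curl\bV$ and $N_n=N_n^\infty(\omega,\sigma)$. Applying \eqref{log} to $\partial^\alpha\bV$ gives
\[
B_n(\bV,\sigma)=\sum_{|\alpha|\leq n-1}\frac{\sigma^{|\alpha|+1}}{(|\alpha|+1)\,\alpha!}\sum_j\|\partial_j\partial^\alpha\bV\|_{L^\infty}\leq C_2\,\sigma\ln(1/\sigma)N_n .
\]
By the vorticity equation and \eqref{commutator}, for a time-dependent $\sigma$,
\[
\frac d{dt}N_n\leq\big(\dot\sigma+C_2\sigma\ln(1/\sigma)N_n\big)\partial_\sigma N_n .
\]
For $\sigma(0)=\rho_0/4$, Cauchy's estimates give $N_n(0)\leq M_1$, where $M_1=M_1(M,\rho_0)$. Choose $\sigma(t)=\sigma(0)^{\exp(2C_2M_1t)}$. Then $N_n$ cannot increase while $N_n\leq2M_1$, so $N_n\leq M_1$ for all $n$ and $t$. Summing the Taylor series gives $[\omega(t)]_{\sigma(t)}\leq M_1$. Finally, apply \eqref{log} and Cauchy's estimate to the complex translates of $\bV$. This gives $[\nabla\bV(t)]_{\sigma(t)/2}\leq CM_1\ln(1/\sigma(t))$, and the lemma follows.
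\end{proof}

\begin{lemma}\label{lem-transport}
Let $\bV$ be real and divergence free with $[\nabla\bV(t)]_\rho\leq L$. Let $\sigma(t)=\sigma(0)e^{-\lambda t}$, where $\sigma(0)\leq\rho/2$ and $\lambda\geq12L$. Let $f$ be a smooth solution of one of the equations
\begin{gather*}
\partial_tf+\bV\cdot\nabla f=F,\qquad\partial_tf+\bV\cdot\nabla f+f\cdot\nabla\bV+\Omega f^\perp=F,\\
\partial_tf+\PP(\bV\cdot\nabla f+f\cdot\nabla\bV)=F\quad\text{with }\nabla\cdot f=0 .
\end{gather*}
Then, for $s\leq t$,
\[
|f(t)|_{\sigma(t)}\leq e^{4L(t-s)}\Big(|f(s)|_{\sigma(s)}+\int_s^t|F(t')|_{\sigma(t')}\,dt'\Big).
\]
\end{lemma}

\begin{proof}
Cauchy's estimates give
\[
B_n(\bV,\sigma)\leq2L\rho\big((1-\sigma/\rho)^{-2}-1\big)\leq12L\sigma,\qquad N_n^\infty(\nabla\bV,\sigma)\leq4L .
\]
In the $L^2$ estimate of $\partial^\alpha f$, the terms $\bV\cdot\nabla\partial^\alpha f$ and $\Omega\partial^\alpha f^\perp$ make no contribution, and $\PP$ can be dropped. By \eqref{commutator},
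\[
\frac d{dt}N^2_n(f,\sigma)\leq(\dot\sigma+12L\sigma)\,\partial_\sigma N_n^2(f,\sigma)+4LN^2_n(f,\sigma)+|F|_\sigma .
\]
The first term on the right is non-positive. Apply the Gr\"onwall inequality and let $n\to\infty$.
\end{proof}

\end{document}
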